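\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumitem,thmtools,thm-restate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\divi}{div}

\begin{document}
\title{Bounds on the Characteristics of Non-liftable Surfaces of General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cP(v)$ be the set of primes $p$ such that some canonical surface with $K^2\le v$ in characteristic $p$ fails to lift to characteristic zero or modulo $p^2$. We prove that $\#\cP(v)=\exp(v^{1+o(1)})$, and that every element of $\cP(v)$ is at most $\exp\exp O(v\log^4v)$. The lower bound comes from non-liftable surfaces with $K^2=O(\log p)$. We also prove that a smooth projective variety of fixed dimension and degree $d$ lifts once $p$ is doubly exponential in a power of $d$. This gives an effective range of characteristics for Kodaira vanishing, Hodge--de Rham degeneration and Hodge symmetry.
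\end{abstract}
\maketitle

\section{Introduction}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$. A \emph{canonical surface} is the canonical model of a surface of general type. Serre \cite{Ser} found the first smooth projective variety over $k$ that does not lift to characteristic zero. Non-liftable surfaces of general type exist in every characteristic by a theorem of Vakil \cite{Vak}.

The picture changes when the numerical invariants are bounded. Let $\cP(v)$ be the set of primes $p$ such that, over some $k$ of characteristic $p$, some canonical surface with $K^2\le v$ fails to lift to characteristic zero or fails to lift to $W_2(k)$. These surfaces are parametrized by a scheme of finite type over $\ZZ$, so $\cP(v)$ is finite. Liedtke \cite[Section 3]{Lie} used this argument to show that surfaces of general type with given $K^2$ lift to characteristic zero and have reduced Picard scheme for large $p$. He pointed out that it yields no effective bound. For the Picard scheme, a bound by a tower of exponentials follows from \cite{Kwe}. For liftability, we know of no earlier bound. Our first result provides one.

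\begin{restatable*}{thm}{UpperBound}\label{thm:upper}
For $v\ge2$, we have
\[ \sum_{p\in\cP(v)}\log p\le \exp O(v\log^4v). \]
In particular, every $p\in\cP(v)$ satisfies $p\le\exp\exp O(v\log^4 v)$.
\end{restatable*}

Our second result shows that this estimate is optimal up to the factor $\log^4v$. The familiar non-liftable surfaces, such as those of Raynaud \cite{Ray} and Easton \cite{Eas}, are built from the Frobenius morphism or from all the lines over $\mathbb F_p$, and their invariants grow at least like a power of $p$. Much smaller examples exist.

\begin{restatable*}{thm}{SmallExample}\label{thm:example}
For every sufficiently large $p$, there is a smooth projective surface $S$ over $k$ with very ample canonical class and
\[ K_S^2=O(\log p) \]
that has no lifting to an Artinian local ring in which $p\ne0$.
\end{restatable*}

Together, the two theorems determine the growth of $\#\cP(v)$. For almost all $p$, they also determine the size of the smallest non-liftable surface, up to a power of $\log\log p$.

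\begin{restatable*}{thm}{CountPrimes}\label{thm:count}
There are constants $c,C>0$ such that
\[ \exp(cv)\le\#\cP(v)\le\exp(Cv\log^4v) \]
for all large $v$. Let $\kappa(p)$ be the least value of $K^2$ for a canonical surface in characteristic $p$ that does not lift to characteristic zero. Then all but $O(x^{1/2})$ primes $p\le x$ satisfy
\[ \frac{c\log p}{(\log\log p)^4}\le\kappa(p)\le C\log p. \]
\end{restatable*}

We do not determine the largest element of $\cP(v)$. However, Theorem~\ref{thm:mersenne} shows that any bound for it must be doubly exponential if there are infinitely many Mersenne primes. The analogous problem for matroids is studied in \cite{BFKM}.

Much of the interest in liftings comes from their cohomological consequences \cite{DI}. Our method makes these effective in every dimension.

\begin{restatable*}{thm}{HodgeBound}\label{thm:hodge}
Let $n\ge1$ and $d\ge2$. There is a set $\cS$ of primes with $\sum_{p\in\cS}\log p\le\exp(d^{O_n(1)})$ such that the following holds for $p\notin\cS$. Every smooth connected projective variety $X$ over $k$ of dimension $n$ and degree at most $d$ lifts to $W_2(k)$, and lifts to characteristic zero with the same Hodge numbers. Moreover, $X$ satisfies Kodaira--Akizuki--Nakano vanishing, Hodge--de Rham degeneration and Hodge symmetry, and its Picard scheme is reduced.
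\end{restatable*}

Section~\ref{sec:equations} bounds the primes at which a solution of a polynomial system can fail to lift. The bound is exponential in the number of variables, so Section~\ref{sec:series} describes varieties by few parameters. There we adapt the use of mixed traces in counting number fields, due to Ellenberg--Venkatesh \cite{EV} and Lemke Oliver--Thorne \cite{LT}; see also Couveignes \cite{Cou}. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:hodge} proves Theorem~\ref{thm:hodge}. Section~\ref{sec:config} turns a configuration of plane curves of degree $b$ into a surface with $K^2=O(b^2)$. Section~\ref{sec:lower} encodes the equation $p=0$ in such a configuration. Encoding arithmetic by incidences is the method of von Staudt and Mn\"ev, which was applied to surfaces in \cite{Vak}. The new point is that the tangent directions of a single curve of degree $O(b)$ can store $b^2$ binary digits of $p$.

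\section{Notation}
Let $W(k)$ be the ring of Witt vectors, and let $W_2(k)=W(k)/p^2$. A \emph{finite extension} of $W(k)$ is a discrete valuation ring finite over $W(k)$. Let $R$ be a local ring with residue field $k$. A \emph{lifting} of a $k$-scheme $X$ to $R$ is a flat $R$-scheme with closed fiber $X$. We say that $X$ \emph{lifts to characteristic zero} if it has a projective lifting to a finite extension of $W(k)$.

Constants implied by $O(\cdot)$ are absolute, and those implied by $O_n(\cdot)$ depend only on $n$. All of them are effective. For a set $\cS$ of primes, put $\vartheta(\cS)=\sum_{p\in\cS}\log p$. For a polynomial $f$ over $\ZZ$, let $\|f\|$ be the sum of the absolute values of its coefficients. The \emph{complexity} of $f$ is $\max\{\deg f,\log\|f\|\}$.

A coherent sheaf or a divisor class is \emph{acyclic} if its higher cohomology vanishes. A divisor class and its pullback are denoted by the same letter. We use two bounds on Castelnuovo--Mumford regularity. Both are independent of the base field.
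\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} For fixed $N$, the regularity of an ideal sheaf on $\PP^N$ is bounded by a polynomial in the coefficients of its Hilbert polynomial \cite[Lecture 14]{Mum}.
\item\label{R2} Consider graded modules over a polynomial ring in a fixed number of variables, with a fixed number of generators of fixed degree. Their regularity is bounded by a polynomial in the largest degree of a defining relation \cite{CFN}.
\end{enumerate}

\section{Lifting Solutions of Polynomial Equations}\label{sec:equations}
This section treats the lifting problem for points of affine space. Let $h$ be the height of cycles on $\PP^M_\ZZ$ attached to $\cO(1)$ with the Fubini--Study metric. We need the following facts from \cite[Section 3]{BGS}. Effective cycles have nonnegative height, and $h(\PP^M_\ZZ)\le M^2$. An integral subscheme lying over a prime $p$ has height at least $\log p$. If $Z$ is integral of positive dimension, and $f$ is a form that does not vanish identically on $Z$, then
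\begin{equation}\label{eq:height}
h(\divi f|_Z)\le(\deg f)\,h(Z)+(\deg Z_\QQ)\log\|f\|.
\end{equation}
For an integral closed subscheme $Z\subset\mathbb A^M_\ZZ$ with projective closure $\overline Z$, put $\omega(Z)=h(\overline Z)+\deg\overline Z_\QQ$.

\begin{lem}\label{lem:bezout}
Let $Z\subset\mathbb A^M_\ZZ$ be an integral closed subscheme. Let $V\subset Z$ be cut out by polynomials of complexity at most $D$, where $D\geq 1$. Then the irreducible components $Z'$ of $V$ satisfy
\[ \sum_{Z'}\omega(Z')\le(2D)^{\dim Z}\omega(Z). \]
\end{lem}
\begin{proof}
We may assume that $V$ is neither empty nor all of $Z$. Choose one of the polynomials, say $f$, that does not vanish identically on $Z$. By \eqref{eq:height} and B\'ezout's theorem, the sum of $\omega$ over the components of $Z\cap\{f=0\}$ is at most $2D\,\omega(Z)$. Apply induction on the dimension to these components.
\end{proof}

Call a solution over $k$ of a system of equations \emph{liftable} if it is the reduction of a solution over $W_2(k)$ and also of a solution over a finite extension of $W(k)$.

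\begin{thm}\label{thm:equations}
Let $f_1,\dots,f_s\in\ZZ[x_1,\dots,x_M]$ have complexity at most $D$, where $M\ge1$ and $D\ge\max\{s,M,2\}$. There is a set $\cS$ of primes with $\vartheta(\cS)\le D^{O(M)}$ such that, for $p\notin\cS$, every solution in $k^M$ is liftable.
\end{thm}
\begin{proof}
Let $V$ be the reduced scheme defined by the $f_i$. First put into $\cS$ every prime whose fiber contains a component of $V$. These primes contribute at most $D^{O(M)}$ by Lemma~\ref{lem:bezout}. For any other $p$, the scheme $V_{W(k)}$ is flat over $W(k)$. Take its completed local ring at a point $a\in V(k)$, and divide by lifts of a system of parameters of the special fiber. The result is a finite $W(k)$-algebra of dimension one. Normalizing a one-dimensional component lifts $a$ to a finite extension of $W(k)$.

Now suppose that a solution $a\in k^M$ does not lift to $W_2(k)$. Choose $\tilde a\in W(k)^M$ reducing to $a$. The linear system
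\[ df_i(a)\cdot\delta=-\bigl(f_i(\tilde a)/p \bmod p\bigr)\qquad(1\le i\le s) \]
has no solution $\delta\in k^M$. Hence some subsystem, indexed by a set $I$ with $\#I\le M+1$, has no solution. Put
\[ F(x,\lambda)=\sum_{i\in I}\lambda_if_i(x), \]
and write $\xi=(x,\lambda)$ for its variables. By linear algebra, there is $\tilde\lambda\in W(k)^I$ such that $F$ has valuation exactly $1$ at $\tilde\xi=(\tilde a,\tilde\lambda)$, while every partial derivative $\partial_jF$ is divisible by $p$ at $\tilde\xi$.

We bound the primes for which this can happen, using the idea behind the \L ojasiewicz gradient inequality. Introduce variables $w_j$, and consider the equations $w_jF=\partial_jF$ over $\ZZ$. The open part $F\ne0$ of their zero scheme is integral. Its closure $Z_I$ is therefore a component, and $\omega(Z_I)\le D^{O(M)}$ by Lemma~\ref{lem:bezout}. The quotients $\partial_jF(\tilde\xi)/F(\tilde\xi)$ lie in $W(k)$, so they give a $W(k)$-point of $Z_I$. Its reduction is a point of $Z_I\cap\{F=0\}$ in characteristic $p$.

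On the other hand, $Z_I\cap\{F=0\}$ has no complex point. Otherwise there would be a holomorphic arc $(\xi(\tau),w(\tau))$ in $Z_I(\mathbb C)$ along which $F$ has a zero of finite positive order at $\tau=0$. This contradicts
\[ \frac{dF}{d\tau}=F\sum_jw_j\frac{d\xi_j}{d\tau}. \]
Thus some component of $Z_I\cap\{F=0\}$ lies over $p$. By Lemma~\ref{lem:bezout}, the primes with this property contribute at most $D^{O(M)}$ for each $I$. There are at most $(s+1)^{M+1}$ sets $I$.
\end{proof}

A rank condition involves too many minors for Theorem~\ref{thm:equations} to apply directly. We reduce their number with a variant of the rank extractor of Gabizon and Raz \cite{GR}.

\begin{cor}\label{cor:matrix}
Let $A$ be a $D\times D$ matrix whose entries lie in $\ZZ[x_1,\dots,x_M]$ and have complexity at most $D$, where $M\ge1$ and $D\ge\max\{M,2\}$. There is a set $\cS$ with $\vartheta(\cS)\le D^{O(M)}$ such that the following holds for $p\notin\cS$. Every $a\in k^M$ lifts to a point $\tilde a\in R^M$ at which $\coker A(\tilde a)$ is free, both for $R=W_2(k)$ and for some finite extension $R$ of $W(k)$.
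\end{cor}
\begin{proof}
Let $U=(w^{ij}z^j)_{0\le i,j<D}$, where $w$ and $z$ are new variables. Let $B$ be a $D\times\rho$ matrix of rank $\rho$ over $k$. By the Cauchy--Binet formula, the top $\rho\times\rho$ minor of $UB$ is
\[ \sum_{\#J=\rho}\det(B_J)\,z^{\sum_{j\in J}j}\prod_{\substack{j<j'\\ j,j'\in J}}(w^{j'}-w^j). \]
Among the sets $J$ with $\det B_J\ne0$, only the one chosen by the greedy algorithm minimizes $\sum_{j\in J}j$. So this minor is a nonzero polynomial.

Let $\rho=\rank A(a)$, and write $A(a)=BB'^{\,T}$ with $B$ and $B'$ as above. For general $w,z\in k$, the matrix $U$ is invertible, and the upper left $\rho\times\rho$ minor of $UA(a)U^T$ is nonzero. Both properties persist at any lift of $(a,w,z)$ to a local ring. At such a lift, the cokernel is free if the $(D-\rho)^2$ minors of size $\rho+1$ that contain the upper left block vanish. These minors have complexity $D^{O(1)}$. Apply Theorem~\ref{thm:equations} to them, for each $\rho\le D$.
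\end{proof}

\section{Power Series Expansions}\label{sec:series}
Here we construct one family of formal germs over $\ZZ$ that contains a germ of every variety with given invariants. For bounded regularity, the number of parameters is almost linear in the degree.

\begin{defi}
Let $n,m\ge1$ and $d\ge2$. A variety of type $(n,d,m)$ is an integral closed subscheme $X\subset\PP_k^{2n+1}$ of dimension $n$ and degree $d$ such that $H^i(X,\cO_X(m-i))=0$ for all $i>0$.
\end{defi}

\begin{thm}\label{thm:series}
Given $(n,d,m)$, there are an integer $M=O_n(dm^n\log^{n+1}d)$ and power series
\[ \psi_1,\dots,\psi_{n+1}\in\ZZ[a_1,\dots,a_M][[u_1,\dots,u_n]] \]
with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The coefficient of $u^\alpha$ in $\psi_l$ has complexity at most $(|\alpha|+1)(dm)^{O_n(1)}$.
\item For every $k$ and every $X$ of type $(n,d,m)$, there are $a\in k^M$ and homogeneous coordinates in which $(1:u:\psi(a,u))$ parametrizes the completion of $X$ at a smooth point.
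\end{enumerate}
\end{thm}
\begin{proof}
Let $r=\lceil\log_2d\rceil$, and fix a subset $\Gamma\subset\{0,1\}^r$ with $d$ elements. Given $X$, choose coordinates $z_0,\dots,z_{2n+1}$ such that $z_1=\dots=z_n=0$ meets $X$ transversally in $d$ smooth points, none of them on $z_0=0$. Label these points by $\Gamma$, and put $u_i=z_i/z_0$ for $1\le i\le n$.

The projection $(z_0:\dots:z_n)\colon X\to\PP^n$ is finite, and it is \'etale over $u=0$. A rational function $f$ that is regular on $\Gamma$ has expansions $f_\gamma\in k[[u]]$, and $\Tr f=\sum_\gamma f_\gamma$. If $f\in z_0^{-j}H^0(X,\cO_X(j))$, then $\Tr f$ is a polynomial in $u$ of degree at most $j$, because $\PP^n$ is normal.

The Koszul complex of $z_1,\dots,z_n$ resolves the ideal sheaf of $\Gamma$ in $X$. So the vanishing assumption makes $H^0(X,\cO_X(m))\to H^0(\Gamma,\cO_\Gamma(m))$ surjective. Choose
\[ x_1,\dots,x_r\in z_0^{-m}H^0(X,\cO_X(m))\quad\text{with}\quad x_j(\gamma)=\gamma_j. \]
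For $1\le l\le n+1$, put $x_{r+l}=z_{n+l}/z_0$ and $\gamma_{r+l}=0$. Let
\[ \eta_{\gamma,j}=(x_j)_\gamma-\gamma_j\in k[[u]]. \]
Call $\eta_{\gamma,j}$ \emph{small} if $j\le r$. The small series have no constant term.

Let $\theta_1(T)=3T^2-2T^3$ and $\theta_0=1-\theta_1$. Then $\theta_i(i'+T)\equiv\delta_{ii'}\pmod{T^2}$ for $i,i'\in\{0,1\}$. Consider the traces
\[ a_{\gamma,j}=\Tr\Bigl((x_j-\gamma_j)\prod_{i=1}^r\theta_{\gamma_i}(x_i)\Bigr). \]
They are polynomials in $u$ of degree at most $(3r+1)m$, and they have no constant term when $j\le r$. Writing each trace as a sum over $\Gamma$ gives
\begin{equation}\label{eq:fixed}
\eta_{\gamma,j}=a_{\gamma,j}-\Phi_{\gamma,j}(\eta).
\end{equation}
Here $\Phi_{\gamma,j}$ is a polynomial over $\ZZ$ that does not depend on $X$ or $k$, and $\|\Phi_{\gamma,j}\|\le L:=2d\cdot6^r=d^{O(1)}$. Each of its monomials contains at least two small variables, counted with multiplicity. It contains no other variable if $j\le r$, and exactly one other variable if $j>r$.

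Now replace the coefficients of the $a_{\gamma,j}$ by indeterminates, keeping the constant terms zero for $j\le r$. The number of indeterminates is
\[ M\le d(r+n+1)\bigl((3r+1)m+1\bigr)^n. \]
Over any coefficient ring, the map $\eta\mapsto a-\Phi(\eta)$ is a $u$-adic contraction on the tuples whose small entries have no constant term. Hence \eqref{eq:fixed} has a unique such solution, which is the limit of the iterates of $\eta=0$. Take this solution over $\ZZ[a]$, fix $\gamma\in\Gamma$, and set $\psi_l=\eta_{\gamma,r+l}$. Uniqueness over $k$ proves (b).

By induction on the iterates, the coefficient of $u^\alpha$ has degree at most $|\alpha|$ in a small series, and at most $|\alpha|+1$ in the others. Put $\varepsilon=1/(4LM)$, and use the submultiplicative norm $\sum c_\alpha u^\alpha\mapsto\sum\|c_\alpha\|\varepsilon^{|\alpha|}$. The norm of $a_{\gamma,j}$ is at most $1/(4L)$ for $j\le r$, and at most $M$ otherwise. Suppose that the small entries of $\eta$ have norm at most $1/(2L)$, and that the others have norm at most $2M$. Then $\Phi_{\gamma,j}(\eta)$ has norm at most $1/(4L)$ for $j\le r$, and at most $M$ otherwise. So the bounds on $\eta$ hold for every iterate. Therefore each coefficient $c_\alpha$ of $\psi_l$ satisfies $\|c_\alpha\|\le2M(4LM)^{|\alpha|}$, which proves (a).
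\end{proof}

\section{The Upper Bound}\label{sec:upper}
An integral variety is determined by a sufficiently long jet at one point. We will lift the jet while preserving the ranks of certain matrices. The first lemma expresses Hodge numbers through such ranks.

\begin{lem}\label{lem:ranks}
Let $t\ge2$, let $K$ be a field, and let $B=K[z_0,\dots,z_{2n+1}]$. Let $E$ be a matrix over $K$ with $q$ rows, whose columns are indexed by the monomials of degree $t$. Let $X\subset\PP^{2n+1}_K$ be defined by $J=\ker E\subset B_t$. Then the numbers $h^i(X,\Omega^j_X)$ are determined by the ranks of $O_n(1)$ matrices of size $(t+q)^{O_n(1)}$. Each entry of these matrices is an entry of $E$ or an integer of absolute value at most $t$. Neither their construction nor the formula for $h^i(X,\Omega^j_X)$ depends on $K$.
\end{lem}
\begin{proof}
Let $\iota$ be contraction with the Euler vector field, and give each $dz_l$ degree $1$. Put
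\[ Q=\Omega_B^{j+1}\big/\bigl(\iota\,\Omega_B^{j+2}+J\,\Omega_B^{j+1}+dJ\wedge\Omega_B^j\bigr). \]
Over the chart $U=X\cap\{z_l\ne0\}$, the $(j+1)$-forms of degree zero on the cone are $\Omega_U^{j+1}\oplus(d\log z_l\wedge\Omega_U^j)$, and the image of $\iota$ is the first summand. Hence $\iota$ identifies the sheaf associated with $Q$ with $\Omega_X^j$. By \ref{R2}, there is $\nu=t^{O_n(1)}$, independent of $K$ and $E$, that exceeds the regularity of $Q$.

The Koszul complex of $z_0^\nu,\dots,z_{2n+1}^\nu$ then gives an acyclic resolution of $\Omega_X^j$. So $H^i(X,\Omega^j_X)$ is the cohomology of a complex whose $i$th term is a sum of $\binom{2n+2}{i+1}$ copies of $Q_{(i+1)\nu}$. Write this term as $V_i/W_i$, where $V_i$ is the corresponding sum of graded pieces of $\Omega_B^{j+1}$. Let $\partial\colon V_i\to V_{i+1}$ be the Koszul differential. The dimensions of the cohomology groups are determined by those of $V_i$, $W_i$ and $\partial V_i+W_{i+1}$.

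In monomial bases, each of the last two spaces has the form $N(\ker E')$. Here $N$ is an integer matrix with entries of absolute value at most $t$, and $E'$ is a block matrix made of copies of $E$ and of zeros. Finally,
\[ \dim N(\ker E')=\rank\begin{pmatrix}E'\\N\end{pmatrix}-\rank E'. \qedhere \]
\end{proof}

\begin{thm}\label{thm:general}
Given $(n,d,m)$, there is a set $\cS$ of primes with
\[ \vartheta(\cS)\le(dm)^{O_n(dm^n\log^{n+1}d)} \]
such that the following holds for $p\notin\cS$. Every variety of type $(n,d,m)$ lifts inside $\PP^{2n+1}$ to $W_2(k)$ and to a finite extension of $W(k)$. The two fibers of the second lifting have the same numbers $h^i(\Omega^j)$.
\end{thm}
\begin{proof}
Let $X$ be of type $(n,d,m)$, with homogeneous ideal $I$. A nonzero section of $\cO_X(j)$ vanishes to order at most $jd$ at a smooth point, since its divisor has degree $jd$. Hence
\[ 0\le\chi(\cO_X(j))=h^0(\cO_X(j))\le\binom{jd+n}{n}\qquad(m\le j\le m+n). \]
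By interpolation, the coefficients of the Hilbert polynomial are bounded by $(dm)^{O_n(1)}$. By \ref{R1}, there is $t=(dm)^{O_n(1)}$, independent of $X$ and $k$, such that $I$ is $t$-regular. We take $t\geq 2$. The ideal $I_{\ge t}$ is then generated by $I_t$, and its relations are generated by linear ones.

Let $\psi$ be as in Theorem~\ref{thm:series}. For $j\in\{t,t+1\}$, let $E_j$ be the matrix over $\ZZ[a]$ of the map that sends a form $F$ of degree $j$ to
\[ F(1,u,\psi(a,u))\bmod(u)^{(t+1)d+1}. \]
Let $A$ be the direct sum of $E_t$, $E_{t+1}$ and the matrices that Lemma~\ref{lem:ranks} attaches to $E_t$. Add zero rows or columns to make it square. Its size and the complexity of its entries are $(dm)^{O_n(1)}$. Let $\cS$ be the set that Corollary~\ref{cor:matrix} gives for $A$.

Suppose that $p\notin\cS$, and choose $a\in k^M$ for $X$ as in Theorem~\ref{thm:series}. The bound on orders of vanishing shows that $\ker E_j(a)=I_j$. Let $R$ and $\tilde a$ be as in Corollary~\ref{cor:matrix}, and put $B=R[z_0,\dots,z_{2n+1}]$. The cokernel of $E_j(\tilde a)$ is free. Therefore $J_j=\ker E_j(\tilde a)$ is a direct summand of $B_j$ that reduces to $I_j$.

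The two matrices use the same truncation in $u$, so multiplication maps $B_1\otimes J_t$ to $J_{t+1}$. This map is surjective by Nakayama's lemma, and hence split. So every linear relation among the elements of $I_t$ lifts to a relation among the elements of $J_t$. Consequently all relations lift, and $B/(J_t)$ is flat over $R$. Thus $\operatorname{Proj}B/(J_t)$ is a lifting of $X$.

If $R$ is a finite extension of $W(k)$, each block of $A(\tilde a)$ has the same rank over the fraction field as over $k$. Lemma~\ref{lem:ranks} gives the last assertion.
\end{proof}

\UpperBound
\begin{proof}
Let $X$ be a canonical surface. By Ekedahl \cite[Main Theorem]{Eke}, $5K_X$ is very ample and $H^1(X,\cO_X(jK_X))=0$ for $j\ge3$. By duality, $H^2(X,\cO_X(5K_X))=0$. The singularities of $X$ are finitely many rational double points, which have embedding dimension $3$. So a general projection of the $5$-canonical model embeds $X$ in $\PP^5$. Hence $X$ has type $(2,25K_X^2,3)$. Apply Theorem~\ref{thm:general} for each value $K_X^2\le v$.
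\end{proof}

\section{Application to Hodge Theory}\label{sec:hodge}
We now carry statements from characteristic zero across the liftings of Theorem~\ref{thm:general}.

\HodgeBound
\begin{proof}
We may assume that $\deg X\ge2$. A general projection embeds $X$ in $\PP^{2n+1}$. There it is cut out, as a scheme, by forms of degree at most $d$ \cite[proof of Theorem 1]{Mum2}. By \ref{R2}, it has type $(n,\deg X,m)$ for some $m=d^{O_n(1)}$. Let $\cS$ consist of the primes given by Theorem~\ref{thm:general} for these types and the primes $p\le n$. This gives the two liftings.

Since $p>n$ and $X$ lifts to $W_2(k)$, the Hodge--de Rham spectral sequence degenerates, and Kodaira--Akizuki--Nakano vanishing holds for every ample line bundle \cite[Corollaires 2.4 and 2.8]{DI}. Hodge symmetry is inherited from the generic fiber of the second lifting. By smooth proper base change, so is the equality $b_1=2h^1(\cO_X)$. The Picard scheme has dimension $b_1/2$ and tangent space $H^1(X,\cO_X)$, so it is reduced.
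\end{proof}

\begin{cor}
For $v\geq 2$, there is a set $\cS$ with $\vartheta(\cS)\le\exp O(v\log^4v)$ such that, for $p\notin\cS$, every canonical surface with $K^2\le v$ satisfies $K^2\le9\chi(\cO)$.
\end{cor}
\begin{proof}
Take $\cS=\cP(v)$. Rational double points deform to rational double points \cite{Art}. So the generic fiber of a lifting is a canonical surface with the same $K^2$ and $\chi(\cO)$, and the Bogomolov--Miyaoka--Yau inequality applies to it.
\end{proof}

The examples below concern liftability only. They leave the following open.

\begin{qst}
Do Kodaira vanishing and Hodge--de Rham degeneration hold for smooth projective varieties of dimension $n$ and degree $d$ as soon as $p>d^{O_n(1)}$?
\end{qst}

\section{Configurations of Plane Curves}\label{sec:config}
This section attaches a surface of general type to a configuration of plane curves, with control of $K^2$.

Fix $\beta\in k\setminus\{0,1\}$, and let $x,y$ be affine coordinates on $\PP^2$. Let $Y_0$ be the blow-up of $\PP^2$ at the four points at infinity
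\[ (0:1:0),\quad(1:0:0),\quad(1:1:0),\quad(1:\beta:0). \]
Parallel lines of slope $\infty$, $0$, $1$ or $\beta$ become disjoint on $Y_0$.

\begin{defi}
A configuration of size $b$ consists of six reduced plane curves $D_1,\dots,D_6$ of degree at most $b$ whose strict transforms on $Y_0$ are smooth, possibly disconnected. We require $D_1$ to be a union of vertical lines and $D_2$ a union of horizontal lines. Their affine intersection points form the grid.

Let $Y_1$ be the blow-up of $Y_0$ at the grid. Let $Y$ be the blow-up of $Y_1$ at the points where the strict transform of $D_3$ meets the exceptional divisor of $Y_1\to Y_0$. A lifting of the configuration is a lifting of $Y$ together with embedded liftings of the strict transforms $D_i'\subset Y$.
\end{defi}

We need a form of Serre vanishing that is uniform in $b$.

\begin{defi}
Let $\Lambda$ be a set of divisor classes on a smooth projective variety. A class $A$ dominates $\Lambda$ if $tA\pm\lambda_1\pm\dots\pm\lambda_l$ is very ample and acyclic whenever $0\le l<t$ and $\lambda_1,\dots,\lambda_l\in\Lambda$.
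\end{defi}

If $A$ dominates $\Lambda$, then $cA$ dominates the set of signed sums of at most $c$ elements of $\Lambda$.

\begin{lem}\label{lem:dominate}
Suppose that $A$ dominates $\Lambda$ on $X$. Let $F$ and $G$ be effective divisors with classes in $\Lambda$ whose intersection $Z$ is a smooth scheme of codimension two. Let $\sigma\colon X'\to X$ be the blow-up along $Z$, with exceptional divisor $E$. Then $4A-E$ dominates $\Lambda\cup\{E\}$. If $\dim X=2$, it dominates the union of $\Lambda$ and the set of all reduced divisors contained in $E$.
\end{lem}
\begin{proof}
Let $N$ be the sum of $t(4A-E)$, of $l$ signed elements of $\Lambda$, and of $l'$ signed new classes, where $l+l'<t$. Write $N=N_0-E_N$, where $N_0=4tA\pm\lambda_1\pm\dots\pm\lambda_l$ and $E_N$ is supported on $E$. The multiplicities of $E_N$ lie between $1$ and $t+l'$. Let $e$ be the largest one.

The complex $R\sigma_*\cO(-E_N)$ is an ideal sheaf $\mathcal J$, whose blow-up is $X'$. We have $\mathcal I_Z^e\subset\mathcal J$. The quotient is zero unless $\dim X=2$, and then it has finite support. There is an exact sequence
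\[ 0\to\bigoplus_{\substack{i+j=e+1\\ i,j\ge1}}\cO(-iF-jG)\to\bigoplus_{\substack{i+j=e\\ i,j\ge0}}\cO(-iF-jG)\to\mathcal I_Z^e\to0. \]
Let $N_1$ be $N_0$ or $N_0-A$. Since $l+e+1\le2t<4t-1$, each class $N_1-iF-jG$ that occurs here is very ample and acyclic. Hence $\mathcal I_Z^e(N_1)$ is acyclic and globally generated, and so is $\mathcal J(N_1)$. The case $N_1=N_0$ shows that $N$ is acyclic. The sections of $\mathcal J(N_0-A)$ embed $X'$ in the product of $X$ and a projective space. Since $A$ is very ample on $X$, the class $N$ is very ample on $X'$.
\end{proof}

The next lemma collects known deformation results. Part (a) goes back to Horikawa \cite{Hor}. Part (b) is used to construct non-liftable varieties in \cite{LS} and \cite{AZ}.

\begin{lem}\label{lem:deform}
Let $X$ be a smooth connected projective variety, and let $R$ be an Artinian local ring with residue field $k$.
\begin{enumerate}[label=(\alph*)]
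\item Let $S\subset X$ be a smooth divisor with $H^2(X,T_X(-S))=0$. If $S$ lifts to $R$, then so does $X$.
\item Let $Z\subset X$ be smooth of codimension two. Every lifting to $R$ of the blow-up of $X$ along $Z$ is the blow-up of a lifting of $X$ along a lifting of $Z$.
\item If $H^1(X,\cO_X)=0$, then every lifting of $X\times\PP^1$ to $R$ is the product of a lifting of $X$ and $\PP^1_R$.
\end{enumerate}
\end{lem}
\begin{proof}
A morphism of deformation functors that is surjective on tangent spaces and injective on obstruction spaces is surjective on $R$-points. For (a), apply this to the map from deformations of $(X,S)$ to those of $S$, using
\[ 0\to T_X(-S)\to T_X(-\log S)\to T_S\to0. \]
For (b), let $\sigma\colon X'\to X$ be the blow-up. Then $R\sigma_*T_{X'}=\ker(T_X\to N_{Z/X})$, and this sheaf controls the deformations of $(X,Z)$. Part (c) follows from the K\"unneth formula.
\end{proof}

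\begin{thm}\label{thm:config}
For every configuration of size $b$, there is a smooth connected projective surface $S$ with very ample canonical class and $K_S^2=O(b^2)$ that has the following property. If $S$ lifts to an Artinian local ring $R$, then the configuration lifts to $R$.
\end{thm}
\begin{proof}
Choose distinct points $q_1,\dots,q_6\in\PP^1$. Let $X$ be the blow-up of $Y\times\PP^1$ along the disjoint smooth curves $D_i'\times\{q_i\}$. We first construct a dominating class on $X$. Note that in Lemma~\ref{lem:dominate} the top self-intersection of $4A-E$ is at most that of $4A$.

The class $H$ of a line dominates $\{H\}$ on $\PP^2$. Each of the four points at infinity is the intersection of two lines that miss the other three. Four applications of Lemma~\ref{lem:dominate} give a class $A_0$ on $Y_0$, with $A_0^2=O(1)$, that dominates $H$ and the four exceptional curves. Then $5bA_0$ dominates these classes together with the strict transforms of the $D_i$.

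Apply the lemma to $Y_1\to Y_0$ and then to $Y\to Y_1$. After each step, the strict transform of $D_i$ differs from the pullback of the previous one by a reduced exceptional divisor. So it suffices to double the dominating class each time. We obtain a class $A_Y$, with $A_Y^2=O(b^2)$, that dominates all the classes used so far and the $D_i'$.

Let $H'$ be the class of a fiber of $Y\times\PP^1\to\PP^1$. By the K\"unneth formula, $A_Y+H'$ dominates the same classes together with $H'$, and its cube is $O(b^2)$. The curve $D_i'\times\{q_i\}$ is the intersection of divisors of classes $D_i'$ and $H'$. Six more applications of the lemma give a class $A$ on $X$ with $A^3=O(b^2)$. It dominates a set $\Lambda$ that contains $H$, $H'$ and the classes $E,F,G$ of every blow-up above.

For each of these blow-ups, the cokernel of the pullback map on $1$-forms is
\[ \Omega^1_{E/Z}=\coker\bigl(\cO(E-F-G)\to\cO(2E-F-G)\bigr). \]
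Also $\Omega^1_{\PP^2}$ is the cokernel of an injection $\cO(-3H)\to\cO(-2H)^{\oplus3}$, and $\Omega^1_{\PP^1}=\cO(-2H')$. An injection of vector bundles stays injective under dominant pullback. Therefore $\Omega^1_X$ has a filtration whose quotients are cokernels of injections between sums of line bundles. Each of these line bundles is a signed sum of $O(1)$ elements of $\Lambda$, and so is $K_X$.

Hence there is $t=O(1)$ such that $tA\pm K_X$ is very ample and $\Omega^1_X(K_X+tA)$ is acyclic. Let $S\in|tA|$ be a general member. It is smooth and connected, $K_S$ is very ample, and
\[ K_S^2=(K_X+tA)^2\cdot tA\le4t^3A^3=O(b^2). \]
Serre duality gives $H^2(X,T_X(-S))=0$.

Suppose that $S$ lifts to $R$. Lemma~\ref{lem:deform} gives a lifting $Y_R$ of $Y$, and liftings of the curves $D_i'\times\{q_i\}$ inside $Y_R\times\PP^1_R$. The projection of each lifted curve to $Y_R$ is a closed immersion, because this is true on the closed fiber.
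\end{proof}

The following description makes liftings of a configuration concrete.

\begin{lem}\label{lem:coordinates}
Suppose that a configuration contains the line at infinity and lifts to an Artinian local ring $R$. Then its grid points and the components of its curves lift to $\PP^2_R$, and the following hold in suitable coordinates.
\begin{enumerate}[label=(\alph*)]
\item Each component keeps its degree, its degrees in $x$ and in $y$, and its incidences with the grid.
\item There is a lift $\tilde\beta\in R$ of $\beta$ such that the lines of slopes $\infty,0,1,\beta$ lift to lines of slopes $\infty,0,1,\tilde\beta$, respectively.
\item If $D_3$ is tangent to a line of the configuration at a grid point, then so are the liftings.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:deform}(b), $Y_R$ is an iterated blow-up of $\PP^2_R$ along sections. Since $H^1(Y,\cO_Y)=0$, a line bundle on $Y_R$ is determined by its restriction to $Y$. So a component of class $eH-\sum m_iE_i$ lifts to a divisor of the same class. This divisor is given by a form of degree $e$ over $R$ that vanishes to the prescribed orders along the sections, including the infinitely near ones.

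In particular, the four sections at infinity are collinear. Choose coordinates in which they are $(0:1:0)$, $(1:0:0)$, $(1:1:0)$ and $(1:\tilde\beta:0)$. The three statements now restate the vanishing conditions.
\end{proof}

\section{The Lower Bound}\label{sec:lower}
It remains to find a configuration of size $O(\sqrt{\log p})$ that forces $p=0$. We begin with a linear system that has this property.

\begin{lem}\label{lem:system}
Let $p$ be sufficiently large. There are $\beta\in k\setminus\{0,1\}$ and an $n\times m$ matrix $(\sigma_{ij})$ with entries in $\{0,1,\beta\}$ and no zero column, where $3\le n,m=O(\sqrt{\log p})$, such that the system
\begin{equation}\label{eq:system}
\sum_{i=1}^n\sigma_{ij}w_i=0\qquad(1\le j\le m)
\end{equation}
has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It has a solution in $(k^\times)^n$.
\item Let $R$ be a ring, and replace $\beta$ by any $\tilde\beta\in R$. If the resulting system has a solution in $(R^\times)^n$, then $p=0$ in $R$.
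\end{enumerate}
\end{lem}
\begin{proof}
Let $b=\lceil\sqrt{\log_2p}\,\rceil$ and $B=2^b$. Then $B<p<B^b$. Let $\beta$ be the image of $B$ in $k$. Write
\[ p=\sum_{j=0}^{\ell-1}B^j\sum_{i=0}^{b-1}\epsilon_{ij}2^i,\qquad\epsilon_{ij}\in\{0,1\}, \]
where $\ell$ is the number of digits of $p$ in base $B$. Thus $2\le\ell\le b$. Take unknowns $u_i,u_i',\bar u_i$ for $0\le i\le b$, and $h_j,\bar h_j$ for $1\le j<\ell$. Impose the equations
\begin{align*}
u_i+\bar u_i=0,\qquad u_i'+\bar u_i&=0&&(0\le i\le b),\\
u_i+u_i'+\bar u_{i+1}&=0&&(0\le i<b),\\
\beta u_0+\bar u_b&=0,\\
h_j+\bar h_j&=0&&(1\le j<\ell),\\
\bar h_j+\beta h_{j+1}+\textstyle\sum_i\epsilon_{ij}u_i&=0&&(0\le j<\ell),
\end{align*}
where the terms $\bar h_0$ and $\beta h_\ell$ are omitted. The values $u_i=u_i'=-\bar u_i=2^i$ and $h_j=-\bar h_j=\lfloor p/B^j\rfloor$ prove (a).

In the situation of (b), the first two lines give $u_i=2^iu_0$. The third gives $\tilde\beta=B$, because $u_0$ is a unit. Descending induction gives $h_j=\lfloor p/B^j\rfloor u_0$. The last line with $j=0$ then reads $pu_0=0$.
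\end{proof}

Keep this system and a solution $w\in(k^\times)^n$. We may assume that $p>n+m$. The next lemma realizes the entries $\sigma_{ij}$ as slopes of one curve.

\begin{lem}\label{lem:curve}
There is a smooth curve $C\subset\PP^1\times\PP^1$ of bidegree $(2n-2,m)$ that misses $(\infty,\infty)$ and passes through $(i,j)$ with slope $\sigma_{ij}$, for all $1\le i\le n$ and $1\le j\le m$.
\end{lem}
\begin{proof}
Put $P=\prod_{i=1}^n(x-i)$ and $Q=\prod_{j=1}^m(y-j)$. Put $P_i=P/(x-i)$ and $Q_j=Q/(y-j)$. The polynomial $G_j=\sum_i\sigma_{ij}w_iP_i$ is nonzero, and it has degree at most $n-2$ by \eqref{eq:system}. For a polynomial $g(x)$ of degree at most $n-2$, let $C$ be defined by
\[ F=F_0+PQg,\qquad F_0=Q\sum_iw_iP_i^2-P\sum_jQ_jG_j. \]
At the point $(i,j)$ we have
\[ F=0,\qquad F_y=w_iP'(i)^2Q'(j)\ne0,\qquad F_x=-\sigma_{ij}F_y. \]
So the slopes are correct. For general $g$, the coefficient of $x^{2n-2}y^m$ is nonzero, and $C$ misses $(\infty,\infty)$.

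We check smoothness for general $g$, regarding the polynomials as sections of line bundles on $\PP^1\times\PP^1$. On the line $x=i$, the section $F$ is a nonzero multiple of $Q$, so its zeros are simple. On the line $y=j$, the remaining zeros are those of $G_j$. They are finite in number and independent of $g$, and $F_y\ne0$ at each of them for general $g$.

Where $PQ\ne0$, the curve is given by $g+\varphi=0$, with $\varphi=F_0/(PQ)$. Since $\varphi$ has a simple pole along $y=1$, its derivative in the second factor vanishes on a set of dimension at most one. This set is independent of $g$ and contains all singular points of $C$ with $PQ\neq0$. A singularity at a given point prescribes the $1$-jet of $g$ there. These are two independent conditions, because $n\ge3$. Hence a general $g$ gives a smooth curve.
\end{proof}

\SmallExample
\begin{proof}
Let $D_1$ be the union of the lines $x=i$, and let $D_2$ be the union of the lines $y=j$. Let $D_3$ be the plane curve with the same affine equation as $C$. Its strict transform on $Y_0$ is isomorphic to $C$, because $C$ misses $(\infty,\infty)$. Let $D_4$ be the union of the $n+m-1$ lines of slope $1$ that meet the grid. Let $D_5$ be the union of the lines of slope $\beta$ through the points $(i,j)$ with $\sigma_{ij}=\beta$. There are at most $m$ such points, since $\beta$ occurs at most once in each equation. Let $D_6$ be the line at infinity. This configuration has size $O(\sqrt{\log p})$, so Theorem~\ref{thm:config} gives a surface $S$ with $K_S^2=O(\log p)$.

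Suppose that $S$ lifts to an Artinian local ring $R$, and apply Lemma~\ref{lem:coordinates}. The grid lifts to points $(x_i,y_j)$. The equation of $D_3$ lifts to a polynomial $\tilde F\in R[x,y]$ of bidegree $(2n-2,m)$ such that
\[ \tilde F=0\quad\text{and}\quad\tilde F_x+\tilde\sigma_{ij}\tilde F_y=0\qquad\text{at }(x_i,y_j). \]
Here $\tilde\sigma$ is obtained from $\sigma$ by replacing $\beta$ with $\tilde\beta$. Put $\tilde P=\prod(x-x_i)$ and $\tilde Q=\prod(y-y_j)$. The differences of the $x_i$ are units, and so are those of the $y_j$. Hence we can write
\[ \tilde F(x_i,y)=\tilde w_i\tilde P'(x_i)^2\tilde Q(y),\qquad\tilde F(x,y_j)=-\tilde Q'(y_j)\tilde P(x)\tilde G_j(x), \]
where $\tilde w_i\in R$ and $\deg\tilde G_j\le n-2$. Each $\tilde w_i$ lifts $w_i$, so it is a unit. The tangency conditions become $\tilde G_j(x_i)=\tilde\sigma_{ij}\tilde w_i\tilde P'(x_i)$. By Lagrange interpolation,
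\[ \tilde G_j=\sum_i\tilde\sigma_{ij}\tilde w_i\frac{\tilde P}{x-x_i}. \]
Comparing coefficients of $x^{n-1}$ gives $\sum_i\tilde\sigma_{ij}\tilde w_i=0$ for every $j$. By Lemma~\ref{lem:system}, $p=0$ in $R$.
\end{proof}

The surface $S$ lifts neither to $W_2(k)$ nor to characteristic zero. We can now compare the two bounds.

\CountPrimes
\begin{proof}
By Theorem~\ref{thm:example}, $\kappa(p)=O(\log p)$ for large $p$. So there is $c'>0$ such that $\cP(v)$ contains every sufficiently large prime below $\exp(c'v)$. Chebyshev's estimate gives the lower bound for $\#\cP(v)$, and Theorem~\ref{thm:upper} gives the upper bound.

Now take $v=c\log x/(\log\log x)^4$ with $c$ small and $x$ large. Then $\#\cP(v)\le x^{1/2}$, and $\kappa(p)>v$ for every $p\notin\cP(v)$. The last assertion follows, since $\log x/(\log\log x)^4$ is eventually increasing.
\end{proof}

Special primes admit far smaller examples.

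\begin{thm}\label{thm:mersenne}
Let $p=2^q-1$ be a prime greater than $11$. Then Theorem~\ref{thm:example} holds for $p$ with $K_S^2=O((\log\log p)^2)$. Hence, if there are infinitely many Mersenne primes, there is $c>0$ such that $\max\cP(v)\ge\exp\exp(c\sqrt v)$ for infinitely many integers $v$.
\end{thm}
\begin{proof}
The binary expansion of $q$ gives integers $0=q_0,q_1,\dots,q_\ell=q$ with $q_{i+1}=2q_i+\epsilon_i$, where $\epsilon_i\in\{0,1\}$ and $\ell=O(\log q)$. Put $t_i=2^{q_i}\in k$. Then $t_{i+1}=2^{\epsilon_i}t_i^2$ and $t_0=t_\ell=1$. Let $T\subset k$ consist of the $t_i$ and the integers from $-2$ to $8$. Take any $\beta$, and choose $D_1$ and $D_2$ with grid $T\times T$. Let $D_3$ be the line at infinity, and let $D_4$ be the union of $y=x$ and $y=x+1$. Let $D_5$ and $D_6$ be the conics $y=x^2$ and $y=2x^2$. This configuration has size $O(\log\log p)$. Let $S$ be given by Theorem~\ref{thm:config}.

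Suppose that $S$ lifts to an Artinian local ring $R$, and apply Lemma~\ref{lem:coordinates}. After a translation and a homothety, the origin and the two lines of $D_4$ have their standard equations. The line $y=x$ shows that the grid lifts to points $(\tilde s,\tilde t)$ for a single map $t\mapsto\tilde t$ from $T$ to $R$. The line $y=x+1$ shows that $\tilde t=t$ for the integers $-2\le t\le8$. Each conic is determined by its five grid points with $x\in\{0,\pm1,\pm2\}$, so it also keeps its equation. By induction, $\tilde t_i=2^{q_i}$ in $R$. Since $t_\ell=1$ in $k$, we have $\tilde t_\ell=1$. Therefore $p=2^q-1=0$ in $R$.
\end{proof}

\begin{qst}
Can one prove unconditionally that $\max\cP(v)$ is doubly exponential in a power of $v$?
\end{qst}

\begin{thebibliography}{99}
\bibitem{AZ} P. Achinger and M. Zdanowicz. Some elementary examples of non-liftable varieties. \emph{Proc. Amer. Math. Soc.}, 145:4717--4729, 2017.
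\bibitem{Art} M. Artin. Algebraic construction of Brieskorn's resolutions. \emph{J. Algebra}, 29:330--348, 1974.
\bibitem{BFKM} J. Bell, D. Funk, B. D. Kim, and D. Mayhew. Effective versions of two theorems of Rado. \emph{Q. J. Math.}, 71:599--618, 2020.
\bibitem{BGS} J.-B. Bost, H. Gillet, and C. Soul\'e. Heights of projective varieties and positive Green forms. \emph{J. Amer. Math. Soc.}, 7:903--1027, 1994.
\bibitem{CFN} M. Chardin, A. L. Fall, and U. Nagel. Bounds for the Castelnuovo--Mumford regularity of modules. \emph{Math. Z.}, 258:69--80, 2008.
\bibitem{Cou} J.-M. Couveignes. Enumerating number fields. \emph{Ann. of Math.}, 192:487--497, 2020.
\bibitem{DI} P. Deligne and L. Illusie. Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham. \emph{Invent. Math.}, 89:247--270, 1987.
\bibitem{Eas} R. W. Easton. Surfaces violating Bogomolov--Miyaoka--Yau in positive characteristic. \emph{Proc. Amer. Math. Soc.}, 136:2271--2278, 2008.
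\bibitem{Eke} T. Ekedahl. Canonical models of surfaces of general type in positive characteristic. \emph{Publ. Math. IH\'ES}, 67:97--144, 1988.
\bibitem{EV} J. S. Ellenberg and A. Venkatesh. The number of extensions of a number field with fixed degree and bounded discriminant. \emph{Ann. of Math.}, 163:723--741, 2006.
\bibitem{GR} A. Gabizon and R. Raz. Deterministic extractors for affine sources over large fields. \emph{Combinatorica}, 28:415--440, 2008.
\bibitem{Hor} E. Horikawa. On deformations of holomorphic maps III. \emph{Math. Ann.}, 222:275--282, 1976.
\bibitem{Kwe} H. J. Kweon. Bounds on the torsion subgroup schemes of N\'eron--Severi group schemes. arXiv preprint, 2020.
\bibitem{LT} R. J. Lemke Oliver and F. Thorne. Upper bounds on number fields of given degree and bounded discriminant. \emph{Duke Math. J.}, 171:3077--3087, 2022.
\bibitem{Lie} C. Liedtke. A note on non-reduced Picard schemes. \emph{J. Pure Appl. Algebra}, 213:737--741, 2009.
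\bibitem{LS} C. Liedtke and M. Satriano. On the birational nature of lifting. \emph{Adv. Math.}, 254:118--137, 2014.
\bibitem{Mum} D. Mumford. \emph{Lectures on curves on an algebraic surface}. Princeton University Press, 1966.
\bibitem{Mum2} D. Mumford. Varieties defined by quadratic equations. In \emph{Questions on algebraic varieties}, pages 29--100. Cremonese, Rome, 1970.
\bibitem{Ray} M. Raynaud. Contre-exemple au ``vanishing theorem'' en caract\'eristique $p>0$. In \emph{C. P. Ramanujam---a tribute}, pages 273--278. Springer, 1978.
\bibitem{Ser} J.-P. Serre. Exemples de vari\'et\'es projectives en caract\'eristique $p$ non relevables en caract\'eristique z\'ero. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 47:108--109, 1961.
\bibitem{Vak} R. Vakil. Murphy's law in algebraic geometry: badly-behaved deformation spaces. \emph{Invent. Math.}, 164:569--590, 2006.
\end{thebibliography}

\end{document}
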